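# A short proof that the q-Fourier transform is self-dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cherednik and Ostrik proved that the rank-one q-Fourier transform is self-dual, using the structure theory of the double affine Hecke algebra. We give a short elementary proof of the full nonsymmetric theorem, including the Gaussian constants. It rests on one identity for the kernel, which is evaluated at a point or integrated against a weight.

## 1. Introduction

Cherednik and Ostrik [CO] state their main theorem as "*q-Fourier transform is self-dual*". In precise form it consists of the symmetry of the kernel (their §5.3), the master, intertwining, inversion and Plancherel formulas (§7), and the values of the constants (§§2–3). The Theorem below contains all of these. Their classification of finite-dimensional representations is a separate result and is not treated here.

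**Previous proofs.** The results go back to Cherednik [C1, C2, C3], who treated all reduced root systems. The nonreduced case is in [NS, S]. These proofs use the double affine Hecke algebra.

Etingof–Kirillov [EK] and Chalykh–Etingof [CE] avoid that algebra by using quantum groups and Baker–Akhiezer functions respectively. They work in higher rank, but they start from $t\in q^{\mathbb Z}$ and treat the symmetric polynomials. In rank one, the symmetry of the kernel alone can also be obtained from explicit hypergeometric formulas [KM].

The simplest proof of the whole theorem that I know is the rank-one proof in [CO]. It has four stages.

1. The PBW theorem and an anti-involution give the symmetry of the kernel.
2. That symmetry, together with relations among five automorphisms $\sigma,\epsilon,\eta,\tau_\pm$, gives the master formulas.
3. The irreducibility of two modules gives the inversion and Plancherel formulas.
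4. A shift operator gives second-order recurrences for the two Gaussian constants, which are solved separately.

**What is new.** The proof below uses no abstract algebra, PBW theorem, projective $SL_2(\mathbb Z)$ action, irreducibility, shift operator or q-series summation. It quotes nothing beyond elementary complex analysis. There are three changes.

- The eigenvalue equation and the three-term recurrence of the kernel are proved together, as the single identity (4). In [CO] the recurrence is deduced from the symmetry of the kernel.
- The symmetry of the kernel is no longer an input. It and all the master formulas follow from the fact that one recurrence determines a sequence from its initial value.
- The first Gaussian constant satisfies a first-order recurrence, read off from the master formula in degree one. The second constant follows from the first.

**Borrowed ideas.** The recursion (3) is the Knop–Sahi and Cherednik construction [KS, C2], and computing norms along it is from [C2]. Identifying a transform through its eigenvalue equation is classical, and [CO] also does this. Comparing a Pieri rule with a difference equation goes back to Koornwinder [M, §VI.6]. Evaluating an integral through low moments is the method of Askey [As] and Aomoto [Ao], and [CO] uses it for the constant without a Gaussian. Expanding the Gaussian in Macdonald polynomials is an idea from [C3].

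## 2. The theorem

Put $u=t^{1/2}$, $\kappa=u-u^{-1}$, $K=\mathbb C(q^{1/4},u)$ and $\mathcal P=K[X^{\pm1}]$. The bar denotes the $\mathbb C$-algebra automorphism of $\mathcal P$ that inverts $X$, $q^{1/4}$ and $u$. For $n\in\mathbb Z$ define

$$
x_n=\begin{cases}u\,q^{n/2}&n>0,\\ u^{-1}q^{n/2}&n\le0,\end{cases}\qquad
g_n=q^{n^2/4}u^{|n|},\qquad
\nu_n=\nu_{1-n}=\prod_{j=1}^{n-1}\frac{1-t^2q^j}{t(1-q^j)}\quad(n>0).
$$

For $0<|q|,|t|<1$, write $(z)_\infty=\prod_{j\ge0}(1-zq^j)$ and put

$$
\mu=\frac{(X^2)_\infty(qX^{-2})_\infty}{(tX^2)_\infty(tqX^{-2})_\infty},\qquad
\theta=\sum_{j\in\mathbb Z}q^{j^2/4}X^j .
$$

Let $\langle\,\cdot\,\rangle$ be the constant term of the Laurent expansion in the annulus $|qt|<|X|^2<|t|^{-1}$. We use three functionals on $\mathcal P$:

$$
L_0(f)=\frac{\langle f\mu\rangle}{\langle\mu\rangle},\qquad
L_1(f)=\frac{\langle f\theta\mu\rangle}{\langle\mu\rangle},\qquad
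L_{-1}(f)=\sum_{n\in\mathbb Z}\nu_n\,g_n\,f(x_n).
$$

Here $\langle\mu\rangle\not\equiv0$, since it tends to $1$ as $q,t\to0$. The sum converges because $\nu_n$ and $f(x_n)$ grow at most exponentially. We regard the values as meromorphic functions of $(q^{1/4},u)$. Our identities therefore also hold for the formal expansions and under analytic continuation.

In the notation of [CO], $t=q^k$, $X=q^x$, $x_n=q^{n_\sharp}$, $g_n=q^{n_\sharp^2-0_\sharp^2}$, $\nu_n=\mu^1_k(n_\sharp)$ and $\theta=\widehat{\gamma_-}$.

Put

$$
b(X)=\frac{\kappa}{1-X^2},\qquad a(X)=u-b(X)=\frac{1-tX^2}{u(1-X^2)},\qquad a_n=a(x_n),\quad b_n=b(x_n).
$$

Define operators on Laurent polynomials $f$ and on sequences $\phi$ indexed by $\mathbb Z$:

$$
\begin{aligned}
(Tf)(X)&=a(X)f(X^{-1})+b(X)f(X),& (\pi f)(X)&=f(q^{1/2}X^{-1}),\\
(T\phi)(n)&=a_n\phi(-n)+b_n\phi(n),& (\pi\phi)(n)&=\phi(1-n).
\end{aligned}
$$

On sequences, $X$ is multiplication by $x_n$. In both settings $Y=\pi T$.

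Order the integers by $0\prec1\prec-1\prec2\prec-2\prec\cdots$. The *nonsymmetric Macdonald polynomial* $\varepsilon_n$ is characterized by three conditions: its leading monomial in this order is $X^n$, it satisfies $L_0(\varepsilon_nX^{-m})=0$ for $m\prec n$, and $\varepsilon_n(x_0)=1$. Its existence and uniqueness are proved below. The *q-Fourier transforms* are

$$
\mathbf Sf(n)=L_0(f\varepsilon_n),\qquad \bar{\mathbf S}f(n)=L_0(f\bar\varepsilon_n).
$$

**Theorem.**

**(a) Inversion and Plancherel.** *We have $L_0(\varepsilon_m\bar\varepsilon_n)=\delta_{mn}/\nu_n$. The maps $\mathbf S$ and $\bar{\mathbf S}$ are bijections from $\mathcal P$ onto the finitely supported $K$-valued sequences. For $f,h\in\mathcal P$,*

$$
f=\sum_n\nu_n\,\mathbf Sf(n)\,\bar\varepsilon_n=\sum_n\nu_n\,\bar{\mathbf S}f(n)\,\varepsilon_n,
$$

$$
L_0(f\bar h)=\sum_n\nu_n\,\mathbf Sf(n)\,\overline{\mathbf Sh(n)},\qquad
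L_0(fh)=u^{-1}\sum_n\nu_n\,\mathbf Sf(n)\,(T\mathbf Sh)(n).
$$

**(b) Intertwining.** $\ \mathbf ST=T\mathbf S=u\bar{\mathbf S}$, $\ \mathbf SX^{-1}=Y\mathbf S$, $\ \mathbf SY=XT^2\mathbf S$.

**(c) Duality.** $\ \varepsilon_n(x_m)=\varepsilon_m(x_n)$ *for all $m,n\in\mathbb Z$.*

**(d) Master formulas.** *Let $m,n\in\mathbb Z$, and let $f$ lie in $W_m=K\varepsilon_m+K\varepsilon_{-m}$. This space contains $\bar\varepsilon_m$. Then*

$$
\begin{aligned}
L_1(f\varepsilon_n)&=g_mg_n\,f(x_n)\,L_1(1),&
L_1(f\bar\varepsilon_n)&=g_mg_n\,u^{-1}(Tf)(x_n)\,L_1(1),\\
L_{-1}(f\bar\varepsilon_n)&=\frac{f(x_n)}{g_mg_n}\,L_{-1}(1),&
L_{-1}(f\varepsilon_n)&=\frac{u\,(T^{-1}f)(x_n)}{g_mg_n}\,L_{-1}(1).
\end{aligned}
$$

**(e) Constants.**

$$
\langle\mu\rangle=\frac{(tq)_\infty^2}{(t^2q)_\infty(q)_\infty},\qquad
\langle\theta\mu\rangle=\frac{(tq)_\infty}{(t^2q)_\infty},\qquad
L_{-1}(1)=\frac{(tq)_\infty}{(q)_\infty}\,\theta(u).
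$$

The first formula of (d), with $f=\varepsilon_m$ and $f=\bar\varepsilon_m$, is [CO, Theorem 7.1]. The other three give the master formulas of [CO, §§7.4–7.5].

## 3. Three lemmas

Put $w=q^{-1/4}X$. Directly from the definitions,

$$
\begin{gathered}
x_{1-n}=q^{1/2}/x_n,\qquad g_n=g_{-n}=w(x_n)\,g_{1-n},\\
x_{-n}=1/x_n\quad\text{and}\quad b_n+b_{-n}=\kappa\qquad(n\ne0),\\
a_0=0,\qquad a_n=\frac{1-t^2q^n}{u(1-tq^n)},\qquad a_{-n}=\frac{u(1-q^n)}{1-tq^n}\qquad(n>0).
\end{gathered}\tag{1}
$$

In particular $a_n\nu_n=a_{-n}\nu_{-n}$ for all $n$.

The operator $T$ commutes with multiplication by $X+X^{-1}$, and

$$T(1)=u,\qquad T(X)=u^{-1}X^{-1},\qquad T(X^{-1})=uX+\kappa X^{-1}.$$

Since $1,X$ is a basis of $\mathcal P$ over $K[X+X^{-1}]$, it follows that $T$ preserves $\mathcal P$ and that

$$
T^2=\kappa T+1,\qquad TXT=X^{-1}.\tag{2}
$$

We construct the polynomials recursively and identify them with Macdonald's in the proof of (a). Following the order $\prec$, set

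$$
\varepsilon_0=1,\qquad \varepsilon_{1-n}=XT\varepsilon_n\quad(n\le0),\qquad a_n\varepsilon_{-n}=(T-b_n)\varepsilon_n\quad(n>0).\tag{3}
$$

**Lemma 1 (the kernel).** *For every $n\in\mathbb Z$,*

$$
\boxed{\,T\varepsilon_n=x_n^{-1}\pi\varepsilon_n=X^{-1}\varepsilon_{1-n}=a_n\varepsilon_{-n}+b_n\varepsilon_n=u\,\bar\varepsilon_n.\,}\tag{4}
$$

*Moreover $\varepsilon_n(x_0)=1$, and the leading monomial of $\varepsilon_n$ is $X^n$.*

*Proof.* Both rules in (3) hold for all $n$. For the first, this is because $(XT)^2=1$. The second is trivial at $n=0$, and it passes from $n>0$ to $-n$ because

$$(T-b_{-n})(T-b_n)=1+b_nb_{-n}=a_na_{-n}.$$

So the first, third and fourth expressions in (4) agree.

We prove $\pi\varepsilon_n=x_nT\varepsilon_n$ by induction along $\prec$. It holds for $n=0$. Suppose $\pi f=x_nTf$, so that also $\pi Tf=x_n^{-1}f$. By (2) and $\kappa-b_n=-b_nx_n^2$,

$$
\begin{aligned}
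\pi(XTf)&=q^{1/2}x_n^{-1}X^{-1}f=x_{1-n}\,T(XTf),\\
\pi(T-b_n)f&=x_n^{-1}(1-b_nx_n^2T)f=x_n^{-1}\,T(T-b_n)f.
\end{aligned}
$$

These are the two induction steps.

Next, $\bar a=a$ and $\bar b=b-\kappa$, and likewise for $a_n$ and $b_n$. Hence $\overline{Tf}=(T-\kappa)\bar f=T^{-1}\bar f$. Conjugating (3) gives

$$\bar\varepsilon_{1-n}=TX\bar\varepsilon_n,\qquad a_n\bar\varepsilon_{-n}=(T-b_n)\bar\varepsilon_n.\tag{5}$$

The polynomials $u^{-1}T\varepsilon_n$ satisfy the same recursion and also start at $1$. This completes (4).

Since $(Tf)(x_0)=uf(x_0)$, both rules in (3) preserve the value at $x_0$. The leading monomials follow by induction from $\varepsilon_{1-n}=x_n^{-1}X\pi\varepsilon_n$ for $n\le0$ and $a_n\varepsilon_{-n}=X^{-1}\varepsilon_{1-n}-b_n\varepsilon_n$ for $n>0$. ∎

**Lemma 2 (the weights).** *For $c\in\{0,1,-1\}$ and $f,h\in\mathcal P$,*

$$
L_c(Tf\cdot h)=L_c(f\cdot Th),\qquad L_c(\pi f\cdot h)=L_c(f\cdot w^c\,\pi h).
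$$

*Proof.* We have $Tf\cdot h-f\cdot Th=a\,r$, where $r=f(X^{-1})h(X)-f(X)h(X^{-1})$ changes sign under $X\mapsto X^{-1}$. Both $\theta$ and

$$a\mu=\frac{(qX^2)_\infty(qX^{-2})_\infty}{u\,(tqX^2)_\infty(tqX^{-2})_\infty}$$

are invariant under this substitution. Integrating over $|X|=1$ gives $L_0(ar)=L_1(ar)=0$. In $L_{-1}(ar)$ the terms $n$ and $-n$ cancel, and the term $n=0$ vanishes.

For the second identity with $c=0,1$, substitute $X\mapsto q^{1/2}X^{-1}$. This preserves the annulus and the constant term, and $\pi\mu=\mu$, $\pi\theta=w\theta$. For $c=-1$, substitute $n\mapsto1-n$ and use (1). ∎

**Lemma 3 (the recurrence).** *If a sequence satisfies*

$$
a_n\phi(-n)+b_n\phi(n)=x_m^{-1}\phi(1-n)\qquad(n\in\mathbb Z),\tag{6}
$$

*then $\phi(n)=\phi(0)\,\varepsilon_m(x_n)$.*

*Proof.* Since $a_n\neq0$ for $n>0$, the equations for $n=0,1,-1,2,\dots$ determine $\phi(1),\phi(-1),\phi(2),\phi(-2),\dots$ in turn from $\phi(0)$. Evaluating $T\varepsilon_m=x_m^{-1}\pi\varepsilon_m$ at $x_n$ and using (1) shows that $n\mapsto\varepsilon_m(x_n)$ is a solution. Its value at $0$ is $1$. ∎

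## 4. Proof of the theorem

### (a) Inversion and Plancherel

Let $B(m,n)=L_0(\varepsilon_m\bar\varepsilon_n)$. By (4),

$$
uB(m,n)=L_0(\varepsilon_m\cdot T\varepsilon_n)=x_n^{-1}L_0(\varepsilon_m\cdot\pi\varepsilon_n)=L_0(X^{-1}\varepsilon_m\varepsilon_{1-n}).
$$

By Lemma 2, both $B(m,n)$ and $x_nB(m,n)$ are symmetric in $m,n$. The $x_n$ are distinct, so $B$ is diagonal. The last expression shows that $N_n=B(n,n)$ satisfies $N_n=N_{1-n}$. For $n>0$, orthogonality together with (4) and (5) gives

$$
a_nN_{-n}=L_0(T\varepsilon_n\cdot\bar\varepsilon_{-n})=L_0(\varepsilon_n\cdot T\bar\varepsilon_{-n})=a_{-n}N_n.
$$

Thus $N_n\nu_n$ is invariant under $n\mapsto1-n$ and $n\mapsto-n$, so it equals $N_0\nu_0=1$.

The $\bar\varepsilon_m$ with $m\prec n$ span the same space as the $X^{-m}$ with $m\prec n$. Since all $N_m\ne0$, our $\varepsilon_n$ is the unique polynomial satisfying the three conditions of §2.

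Both $(\varepsilon_n)$ and $(\bar\varepsilon_n)$ are bases of $\mathcal P$, so their biorthogonality gives bijectivity and the inversion formulas. Also $L_0(\varepsilon_n)=L_0(\bar\varepsilon_n)=\delta_{n0}$, whence

$$L_0(\bar f)=\overline{L_0(f)}.\tag{7}$$

Multiply the first inversion formula by $\bar h$ or by $h$ and apply $L_0$. This gives the two Plancherel formulas, because $L_0(\bar h\bar\varepsilon_n)=\overline{\mathbf Sh(n)}$ by (7), and $L_0(h\bar\varepsilon_n)=u^{-1}(T\mathbf Sh)(n)$ by (4).

### (b) Intertwining

Multiply (4) by $f$, apply $L_0$ and use Lemma 2. The result is

$$
\mathbf ST=X^{-1}\mathbf S\pi=\pi\,\mathbf SX^{-1}=T\mathbf S=u\bar{\mathbf S}.
$$

Since $Y=\pi T$, this gives (b).

### (c) Duality

Evaluate the third and fourth expressions in (4) at $X=x_m$. This shows that $\phi(n)=\varepsilon_n(x_m)$ satisfies (6). Since $\phi(0)=1$, Lemma 3 gives (c).

### (d) Master formulas

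Put $E_n=\varepsilon_n/g_n$ if $c=1$, and $E_n=g_n\bar\varepsilon_n$ if $c=-1$. Then

$$
TE_n=a_nE_{-n}+b_nE_n,\qquad w^c\,\pi E_n=E_{1-n}.
$$

For $c=1$ this is (4) combined with (1), and the case $c=-1$ is its conjugate. Let $\phi(n)=L_c(\varepsilon_mE_n)$. By Lemma 2 and (4),

$$
a_n\phi(-n)+b_n\phi(n)=L_c(T\varepsilon_m\cdot E_n)=x_m^{-1}L_c(\pi\varepsilon_m\cdot E_n)=x_m^{-1}\phi(1-n).
$$

This is (6) again, so

$$L_c(\varepsilon_mE_n)=L_c(\varepsilon_m)\,\varepsilon_m(x_n).$$

The case $m=0$ says that $L_c(E_n)=L_c(1)$. Since $L_c(\bar\varepsilon_n)=u^{-1}L_c(T\varepsilon_n\cdot1)=L_c(\varepsilon_n)$, this means $L_c(\varepsilon_n)=g_n^cL_c(1)$. As $g_m=g_{-m}$, linearity gives

$$
L_c(fE_n)=g_m^c\,f(x_n)\,L_c(1)\qquad(f\in W_m).
$$

These are the two left-hand formulas of (d). By (4), $W_m$ is $T$-stable and contains $\bar\varepsilon_m$. The right-hand formulas now follow from $\bar\varepsilon_n=u^{-1}T\varepsilon_n$ and Lemma 2.

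### (e) Constants

Replacing $t$ by $qt$ multiplies $\mu$ by $R=(1-tX^2)(1-tqX^{-2})$. For $c=0,1$ put $M_j=L_c(X^j)$. We have $T(X^2)=u^{-1}(1+X^{-2})-u$ and $L_c(Tf)=uL_c(f)$. Therefore $M_{-2}=tM_2+(t-1)M_0$, and so

$$L_c(R)=(1+tq)(M_0-tM_2).$$

For $c=0$, Lemma 2 gives $M_2=qM_{-2}$, hence $M_2=q(t-1)M_0/(1-tq)$. For $c=1$, part (d) with $n=1$ and $f=\varepsilon_1=uX$ gives $M_2=qtM_0$. Thus $t\mapsto qt$ multiplies $\langle\mu\rangle$ and $\langle\theta\mu\rangle$ by

$$
\frac{(1+tq)(1-t^2q)}{1-tq}\qquad\text{and}\qquad(1+tq)(1-t^2q)
$$

respectively. The products in (e) change by the same factors. In each case the ratio of the two sides is invariant under $t\mapsto qt$ and continuous at $t=0$, so it does not depend on $t$. At $t=q$ we have $\mu=(1-X^2)(1-qX^{-2})$, so $\langle\mu\rangle=1+q$ and $\langle\theta\mu\rangle=1-q^2$. Both ratios therefore equal $1$. In particular $L_1(1)=(q)_\infty/(tq)_\infty$.

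For the last constant, fix $0<|q|,|t|<1$. By (1), the numbers $a_n$ and $b_n$ are bounded, and so are the $1/a_n$ for $n>0$. Solving $X^{-1}\varepsilon_{1-n}=a_n\varepsilon_{-n}+b_n\varepsilon_n$ in the order used in Lemma 3 gives a bound $|\varepsilon_n|\le C^{|n|}$ on each compact subset of $\mathbb C^*$. Hence $F=\sum_n\nu_ng_n\varepsilon_n$ is holomorphic on $\mathbb C^*$. By (a) and (d),

$$\big\langle(\theta-L_1(1)F)\,\bar\varepsilon_n\,\mu\big\rangle=0\qquad\text{for all }n.$$

So every Laurent coefficient of $(\theta-L_1(1)F)\mu$ vanishes, and $\theta=L_1(1)F$. At $X=x_0=u^{-1}$ this reads $\theta(u)=L_1(1)L_{-1}(1)$. ∎

## 5. The other forms stated in [CO]

**The antilinear transforms.** These are $\mathbf Ef=\mathbf S\bar f$ and $\bar{\mathbf E}f=\bar{\mathbf S}\bar f$. By (7), the inversion formulas become

$$f=\sum_n\nu_n\overline{\mathbf Ef(n)}\,\varepsilon_n=\sum_n\nu_n\overline{\bar{\mathbf E}f(n)}\,\bar\varepsilon_n.$$

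Since the bar commutes with $\pi$ and inverts $T$, part (b) gives $\mathbf EX=Y\mathbf E$, $\mathbf EY=X\mathbf E$ and $\mathbf ET=T^{-1}\mathbf E$. The Plancherel formulas for $\mathbf E$ are those of (a) applied to $\bar f,\bar h$. Their left sides acquire a bar, which [CO] omits.

**Rogers polynomials.** For $m\ge0$ put $P_m=(\varepsilon_m+t\bar\varepsilon_m)/(1+t)\in W_m$. It has degree $m$, and $P_m(x_0)=1$. It is symmetric under $X\mapsto X^{-1}$, because

$$(1+uT)f=u\big(a(X)f(X^{-1})+a(X^{-1})f(X)\big).$$

For symmetric $h$ we have $Th=uh$, so $L_c(hP_n)=L_c(h\varepsilon_n)=L_c(h\bar\varepsilon_n)$. The symmetric part of $\mu$ is $\frac{1+t}2\delta$, where

$$\delta=\frac{(X^2)_\infty(X^{-2})_\infty}{(tX^2)_\infty(tX^{-2})_\infty}.$$

By (a), the $P_m$ are orthogonal for $\delta$, so they are the normalized Rogers polynomials. Parts (d) and (e) give the symmetric master formula

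$$
\langle P_mP_n\theta\delta\rangle=2\,g_mg_n\,P_m(x_n)\,\frac{(t)_\infty}{(t^2)_\infty}.
$$

For $q=e^{-1/\alpha}$ with $\alpha>0$ we have $\frac1i\int_{i\mathbb R}q^{-x^2+jx}\,dx=\sqrt{\pi\alpha}\,q^{j^2/4}$. So the case $m=n=0$ is the q-Gauss integral [CO, Theorem 2.1].

**Finite sums and roots of unity.** Let $M\ge1$, suppose $t^2=q^{-M}$, and let $q\in\mathbb C^*$ satisfy $q^j\ne1$ for $0<j<M$. Then for $-M<m,n\le M$,

$$
\sum_{-M<j\le M}\nu_jg_j\,\varepsilon_m(x_j)\bar\varepsilon_n(x_j)=\frac{\varepsilon_m(x_n)}{g_mg_n}\sum_{-M<j\le M}\nu_jg_j .
$$

Indeed, by (1), (3) and (4), the only non-monomial denominators here are $1-q^j$ and $1-t^2q^j$ with $0<j<M$, and none of them vanishes. For $|q|<1$, the series defining $L_{-1}$ converges locally uniformly in $u\ne0$, so (d) continues to $t^2=q^{-M}$. There $\nu_j=0$ outside the stated range, which gives the identity. It is rational in $q^{1/4}$, so it holds for all the stated $q$.

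This covers the three finite settings of [CO, §§8.3, 9.3]: negative half-integral $k$ (where each node is listed twice), $t=-q^{-M/2}$, and $q$ a primitive $N$-th root of unity with $M=N-2k$.
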